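\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\pv}[1]{\mathbf{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Hbar}{\ov{\pv H}}
\newcommand{\J}{\mathscr J}
\newcommand{\XX}{\mathscr X}
\newcommand{\YY}{\mathscr Y}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\p}{\varphi}
\newcommand{\inv}{^{-1}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\title[Freeness of the profinite group of a sofic shift]{A Short Proof that the Profinite Group of a Sofic Shift is Free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Costa and Steinberg that the maximal subgroup attached to an irreducible sofic shift in a free profinite semigroup is a free profinite group. Embedding problems are solved by cutting words at the occurrences of one suitable word and lifting the pieces. The argument works relative to any variety of finite groups: the original hypotheses, closure under extension and the presence of infinitely many cyclic groups of prime order, are not needed.
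\end{abstract}

\maketitle

\section{Introduction}

Almeida attached to every irreducible shift a regular $\J$-class of a free profinite semigroup, and with it a profinite group~\cite{AlmeidaSurvey}. This group is always projective, by a theorem of Rhodes and Steinberg~\cite{RS}, but it need not be free~\cite{AlmeidaSub,ACpres}. Almeida and Volkov showed that it is free of rank $1$ for a periodic shift~\cite{AV}. For a full shift on at least two letters, Steinberg showed that it is free of countable rank~\cite{Steinberg}, which answered a question of Margolis.

Costa and Steinberg extended the last result to all non-minimal irreducible sofic shifts~\cite{CS}. Their theorem concerns free pro-$\Hbar$ semigroups, where $\pv H$ is a variety of finite groups that is closed under extension and contains $\ZZ/p\ZZ$ for infinitely many primes $p$; see also~\cite[Theorem~4.9]{ACtop}. The proof first recodes the shift, using the conjugacy invariance of the group. It then passes to the Sch\"utzenberger representation of a finite quotient and analyzes a semigroup of block matrices in an iterated wreath product built on a cyclic group of large prime order. Periodic shifts are treated separately, using results on codes.

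In this paper all of these steps are replaced by one construction. Let $e$ be the identity of the group. Choose a word $w$ that has the same image as $e$ in a large finite quotient, and cut every word at the occurrences of $w$. Each piece has a value in the finite group over which we wish to lift. We lift these values, and multiplying the lifts gives the required homomorphism. For a non-minimal shift there are infinitely many pieces, so the pigeonhole principle makes the homomorphism onto. For a minimal shift there is just one piece, and the group is procyclic. Neither hypothesis on $\pv H$ is used, so we obtain the theorem for every variety of finite groups. As far as we know, this is new even for the full shift, where Steinberg had suggested that the hypothesis on primes should be unnecessary~\cite{Steinberg}.

Several ingredients have a history. As in~\cite{Steinberg,CS}, we apply Iwasawa's criterion and obtain surjectivity by varying lifts through a coset of the kernel. The pieces are return words, which Almeida and Costa used to study the groups of minimal shifts~\cite{ACpres,ACgeom}. The profinite freeness of submonoids generated by rational codes was investigated by Almeida and Steinberg~\cite{AS}. Our Lemma~\ref{continuity} is a variant of a proposition of Sch\"utzenberger on codes of bounded synchronization delay~\cite{Sch} (see also~\cite{DW}), and it is close in spirit to the synthesis construction of Rhodes and Allen~\cite{RA}. We prove it directly. Apart from basic facts on profinite semigroups, Iwasawa's criterion is the only result that we quote.

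Section~\ref{s:prelim} fixes notation and recalls the criterion. Section~\ref{s:sofic} defines the group of a sofic shift and counts return words. In Section~\ref{s:main} the theorem is stated and deduced from a continuity lemma, which is proved in Section~\ref{s:lemma}.

\section{Profinite semigroups and groups}\label{s:prelim}

General references for this section are~\cite{AlmeidaBook,qtheor,RZ}. Throughout, $X$ is a finite alphabet and $\pv H$ is a non-trivial variety of finite groups, that is, a class closed under subgroups, quotients and finite direct products. The finite semigroups all of whose subgroups lie in $\pv H$ form a variety $\Hbar$, which contains every finite aperiodic semigroup. A homomorphism $\psi$ on $X^+$ \emph{recognizes} a set $A\subseteq X^+$ if $A=\psi\inv\psi(A)$.

We write $F$ for the free pro-$\Hbar$ semigroup $\widehat F_{\Hbar}(X)$. It is compact and metrizable, and it contains $X^+$ as a dense subsemigroup. Every homomorphism from $X^+$ to a member of $\Hbar$ extends continuously to $F$, and the fibers of these extensions form a basis for the topology. By density, if a continuous map from $F$ to a finite set is given, then each element of $F$ has the same image as some word.

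An element $s$ is a \emph{factor} of $t$ if $t\in F^1sF^1$, and two elements are \emph{$\J$-equivalent} if each is a factor of the other. The \emph{maximal subgroup} $G_e$ at an idempotent $e$ is the group of units of $eFe$. It is a metrizable pro-$\pv H$ group, and $\J$-equivalent idempotents have isomorphic maximal subgroups. Since compact semigroups are stable, $G_e$ consists of the elements of $eFe$ that are $\J$-equivalent to $e$.

A free pro-$\pv H$ group has \emph{countable rank} if it is free on a countably infinite set converging to the identity. Such groups are recognized by the following criterion; see~\cite{Iwasawa} and~\cite[Corollary~3.5.10]{RZ}.

\begin{Thm}[Iwasawa]\label{iwasawa}
Let $G$ be a metrizable pro-$\pv H$ group. Suppose that, for every epimorphism $\alpha\colon H\to K$ with $H\in\pv H$ and every continuous epimorphism $\beta\colon G\to K$, there is a continuous epimorphism $\theta\colon G\to H$ with $\alpha\theta=\beta$. Then $G$ is free pro-$\pv H$ of countable rank.
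\end{Thm}

The criterion does not require closure under extension. Indeed, the free pro-$\pv H$ group of countable rank has the stated property, because almost all of its basis elements lie in $\ker\beta$. A back-and-forth argument on finite quotients shows that any two metrizable pro-$\pv H$ groups with the property are isomorphic.

\section{Sofic shifts and return words}\label{s:sofic}

\subsection{The group of a sofic shift}
A \emph{shift} is a non-empty closed subset $\XX$ of $X^{\ZZ}$ that is invariant under translation of the indices. It is determined by the set $L(\XX)\subseteq X^+$ of words occurring in its elements~\cite{LM}. The shift is \emph{sofic} if $L(\XX)$ is rational, and \emph{minimal} if it contains no other shift. It is \emph{irreducible} if, for all $u,u'\in L(\XX)$, some word $uyu'$ belongs to $L(\XX)$.

From now on, $\XX$ is an irreducible sofic shift such that the syntactic semigroup of $L=L(\XX)$ belongs to $\Hbar$. Let $\lambda$ be the continuous extension to $F$ of the syntactic morphism. The closure of $L$ in $F$ is $\ov L=\lambda\inv\lambda(L)$, and $\ov L\cap X^+=L$. Replacing elements of $F$ by words with the same image under $\lambda$, we see that $\ov L$ is closed under taking factors.

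Almeida's $\J$-class $J(\XX)$ consists of the elements of $\ov L$ having every element of $\ov L$ as a factor. Let us recall why this is a $\J$-class containing an idempotent. By irreducibility there are words $u_n\in L$ such that each word of $L$ is a factor of almost all $u_n$. If $s$ is an accumulation point of this sequence, then by compactness every element of $\ov L$ is a factor of $s$. Thus $J(\XX)$ is the $\J$-class of $s$. Irreducibility also gives a word $y$ with $sys\in\ov L$. Then $sy$, $s$ and their product all lie in $J(\XX)$, so this $\J$-class is regular.

Fix an idempotent $e\in J(\XX)$. The \emph{group of $\XX$} is $G=G_e$. An element of $eFe\cap\ov L$ is a factor of $e$ and has $e$ as a factor, so
\begin{equation}\label{G}
G=eFe\cap\ov L.
\end{equation}

\subsection{Return words}
Let $w\in X^+$. A \emph{return word} to $w$ is a word with exactly two occurrences of $w$, one as a prefix and the other as a suffix. The two occurrences may overlap. (Such words are often called complete return words.) In any word, each pair of consecutive occurrences of $w$ spans a return word. Listing these from left to right gives the \emph{successive return words} of that word. Denote by $R(w)$ the set of return words to $w$ that belong to $L$.

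\begin{Lemma}\label{count}
There is a word $v\in L$ with the following property. If $w\in L$ has $v$ as a factor, then $R(w)$ is a singleton when $\XX$ is minimal, and is infinite otherwise.
\end{Lemma}

\begin{proof}
Suppose that $\XX$ is minimal. The language $L$ is infinite, rational and closed under factors, so the Pumping Lemma gives a word $v$ with $v^+\subseteq L$. We may take $v$ primitive. By minimality, $\XX$ is the orbit of $\cdots vvv\cdots$. A primitive word $v$ occurs in $vv$ only as a prefix and as a suffix. Hence the positions of $w$ in $\cdots vvv\cdots$ form one residue class modulo $|v|$, and $R(w)$ is a singleton.

Suppose now that $\XX$ properly contains a shift $\YY$, and take $v\in L\setminus L(\YY)$. Then $w\notin L(\YY)$. Given $y\in L(\YY)$, irreducibility provides a word $wuyu'w\in L$. In it, consider the last occurrence of $w$ that begins before $y$, and the next occurrence. The latter cannot lie inside $y$, so it ends after $y$. The two occurrences therefore span an element of $R(w)$ containing $y$. As $y$ can be arbitrarily long, $R(w)$ is infinite.
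\end{proof}

\section{The main result and its reduction to a lemma}\label{s:main}

The following theorem contains the main theorem of~\cite{CS}.

\begin{Thm}\label{main}
Let $\pv H$ be a non-trivial variety of finite groups and let $X$ be a finite set. Let $\XX\subseteq X^{\ZZ}$ be an irreducible sofic shift such that the syntactic semigroup of $L(\XX)$ belongs to $\Hbar$. Then the maximal subgroup $G$ of $J(\XX)\subseteq\widehat F_{\Hbar}(X)$ is a free pro-$\pv H$ group. It has rank $1$ if $\XX$ is minimal, and countable rank otherwise.
\end{Thm}

We need one lemma, which does not involve the shift. It is proved in Section~\ref{s:lemma}.

\begin{Lemma}\label{continuity}
Let $w\in X^+$, and let $\psi\colon X^+\to T$ be a homomorphism onto a semigroup $T\in\Hbar$ that recognizes $X^*w$. Let $H\in\pv H$ and let $c\colon T\to H$ be any map. For $u\in X^+$, put
\[
\kappa(u)=c(\psi(z_1))\cdots c(\psi(z_k)),
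\]
where $z_1,\ldots,z_k$ are the successive return words of $wuw$. Then $\kappa$ extends to a continuous map $\kappa\colon F\to H$.
\end{Lemma}

For $s,t\in F$ and any return word $z$ to $w$, the map $\kappa$ satisfies
\begin{equation}\label{cut}
\kappa(swt)=\kappa(s)\kappa(t),\qquad
\kappa(szt)=\kappa(s)\,c(\psi(z))\,\kappa(t).
\end{equation}
Indeed, suppose that $s$ and $t$ are words. The successive return words of $wswtw$ are those of $wsw$ followed by those of $wtw$. For $wsztw$ the list is the same, with $z$ inserted between the two parts. The general case follows by continuity.

The next proposition says that return words can be lifted much as if they were free generators of $G$.

\begin{Prop}\label{lift}
Let $\beta\colon G\to K$ be a continuous epimorphism onto a finite group. There are a set $R$ and a map $b\colon R\to K$ with the following properties.
\begin{enumerate}
\item The set $R$ is a singleton if $\XX$ is minimal, and is infinite otherwise.
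\item The set $b(R)$ generates $K$.
\item Let $\alpha\colon H\to K$ be an epimorphism with $H\in\pv H$, let $Z\subseteq R$ be finite, and choose $h_z\in\alpha\inv(b(z))$ for each $z\in Z$. Then there is a continuous homomorphism $\theta\colon G\to H$ with $\alpha\theta=\beta$ whose image contains every $h_z$.
\end{enumerate}
\end{Prop}

\begin{proof}
Since $\ker\beta$ is open in $G$, there is a continuous homomorphism $\p$ from $F$ to a member of $\Hbar$ such that $G\cap\p\inv\p(e)\subseteq\ker\beta$. Thus $\p(g)$ determines $\beta(g)$ for $g\in G$. Replacing $\p$ by $(\p,\lambda)$, we may assume also that $\p(s)$ determines whether $s\in\ov L$.

Let $v$ be as in Lemma~\ref{count}, and write $e=svt$ with $s,t\in F^1$. Replacing $s$ and $t$ by possibly empty words with the same images, we obtain a word $w$ that has $v$ as a factor and satisfies
\[
\p(w)=\p(e).
\]
In particular, $w\in L$. Put $R=R(w)$. Then (1) holds by Lemma~\ref{count}.

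If $y\in L$ begins and ends with $w$, then $\p(eye)=\p(y)$, and so $eye\in G$ by~\eqref{G}. We may therefore define
\[
b(z)=\beta(eze)\qquad(z\in R).
\]
Note that $b(z)$ depends only on $\p(z)$.

Let $g\in G$, let $u$ be any word with $\p(u)=\p(g)$, and let $z_1,\ldots,z_k$ be the successive return words of $wuw$. Since $\p(wuw)=\p(g)$, the word $wuw$ lies in $L$, so each $z_i$ lies in $R$. As $\p(w)$ is idempotent, $\p(ywy')=\p(yw)\p(wy')$ for all $y,y'\in X^*$. Applying this at each inner occurrence of $w$ in $wuw$ gives
\[
\p(g)=\p(z_1)\cdots\p(z_k)=\p\bigl((ez_1e)\cdots(ez_ke)\bigr).
\]
Consequently,
\begin{equation}\label{product}
\beta(g)=b(z_1)\cdots b(z_k),
\end{equation}
which proves (2).

We turn to (3). Choose $n$ at least as large as the lengths of $w$ and of all words in $Z$. Let $\tau(u)$ be the suffix of $u\in X^+$ of length $\min\{n,|u|\}$. Then $\tau$ is a homomorphism onto a finite aperiodic semigroup, namely the non-empty words of length at most $n$ with product $(u,u')\mapsto\tau(uu')$. Put $\psi(u)=(\p(u),\tau(u))$ and $T=\psi(X^+)\in\Hbar$. The homomorphism $\psi$ recognizes $X^*w$ and is injective on $Z$, and $\psi(z)$ determines $b(z)$ for $z\in R$. Hence there is a map $c\colon T\to H$ with
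\[
\alpha(c(\psi(z)))=b(z)\quad(z\in R),\qquad
c(\psi(z))=h_z\quad(z\in Z).
\]
Let $\kappa\colon F\to H$ be given by Lemma~\ref{continuity}. For $g\in G$, apply~\eqref{product} to a word $u$ with $\p(u)=\p(g)$ and $\kappa(u)=\kappa(g)$. This shows that $\alpha\kappa(g)=\beta(g)$.

Let $a$ be the inverse of $ewe$ in $G$. Then $awe=e$, and $\beta(a)=1$ because $\p(ewe)=\p(e)$. Define a continuous map $\theta\colon G\to H$ by
\[
\theta(g)=\kappa(ga).
\]
We have $\alpha\theta(g)=\beta(ga)=\beta(g)$. For $g,g'\in G$,
\[
gg'a=g(awe)g'a=(ga)\,w\,(g'a),
\]
so $\theta$ is a homomorphism by~\eqref{cut}. In particular, $\kappa(a)=\theta(e)=1$. Finally, if $z\in Z$, then $aze=a(eze)\in G$, and~\eqref{cut} gives
\[
\theta(aze)=\kappa(aza)=\kappa(a)\,h_z\,\kappa(a)=h_z.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $\XX$ is minimal. By parts (1) and (2) of Proposition~\ref{lift}, every finite continuous quotient of $G$ is cyclic, so $G$ is procyclic. Let $H\in\pv H$ be cyclic. Part (3), with $K$ trivial, $Z=R$ and $h_z$ a generator of $H$, shows that $G$ maps onto $H$. Thus the finite continuous quotients of $G$ are exactly the cyclic groups in $\pv H$. A procyclic group is determined by its finite quotients, so $G$ is free pro-$\pv H$ of rank $1$.

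Suppose now that $\XX$ is not minimal. Let $\alpha\colon H\to K$ and $\beta\colon G\to K$ be as in Theorem~\ref{iwasawa}, and apply Proposition~\ref{lift} to $\beta$. Since $R$ is infinite, $b$ takes some value $k\in K$ infinitely often. Choose $Z\subseteq b\inv(k)$ with $|Z|=|\ker\alpha|$, and let the elements $h_z$ run through the coset $\alpha\inv(k)$. Part (3) yields $\theta$ with $\alpha\theta=\beta$ such that the subgroup $\theta(G)$ contains this coset, and hence contains $\ker\alpha$. As $\alpha(\theta(G))=K$, it follows that $\theta(G)=H$. Theorem~\ref{iwasawa} completes the proof.
\end{proof}

For the full shift, the syntactic semigroup is trivial and $J(\XX)$ is the minimal ideal of $F$. We thus obtain the following extension of the main result of~\cite{Steinberg}.

\begin{Cor}
If $\pv H$ is any non-trivial variety of finite groups and $X$ is a finite set with at least two elements, then the maximal subgroup of the minimal ideal of $\widehat F_{\Hbar}(X)$ is free pro-$\pv H$ of countable rank.
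\end{Cor}

\section{The proof of Lemma~\ref{continuity}}\label{s:lemma}

We compute $\kappa$ with a finite automaton whose transition semigroup belongs to $\Hbar$.

\begin{proof}[Proof of Lemma~\ref{continuity}]
Let a letter $x\in X$ act on the set of states $Q=H\times T$ by
\[
(h,t)\cdot x=
\begin{cases}
\bigl(h\,c(t\psi(x)),\ \psi(w)\bigr) & \text{if } t\psi(x)\in\psi(X^*w),\\
\bigl(h,\ t\psi(x)\bigr) & \text{otherwise.}
\end{cases}
\]
Call a transition of the first kind a \emph{reset}. Suppose that a word $u$ is read from a state $(h,\psi(y))$, where $y\in X^+$. Then:
\begin{itemize}
\item resets happen exactly at those letters of $u$ at which an occurrence of $w$ in $yu$ ends;
\item the state reached has second coordinate $\psi(y')$, where $y'=yu$ if there has been no reset, and otherwise $y'$ is the suffix of $yu$ starting at the last occurrence of $w$.
\end{itemize}
Both statements follow by induction on $|u|$, since $\psi$ recognizes $X^*w$ and, for a letter $x$, the word $y'x$ ends with $w$ if and only if $yux$ does. In particular, when $uw$ is read from $(1,\psi(w))$, the $i$th reset multiplies the first coordinate by $c(\psi(z_i))$. Therefore
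\[
(1,\psi(w))\cdot uw=(\kappa(u),\psi(w)).
\]
So $\kappa$ factors through the homomorphism from $X^+$ onto the transition semigroup $M$ of the automaton. It suffices to show that $M\in\Hbar$, for then this homomorphism extends continuously to $F$.

Let $\Gamma$ be a subgroup of $M$, and let $U\subseteq X^+$ be the subsemigroup of words that act as elements of $\Gamma$. All elements of $\Gamma$ have the same image $P\subseteq Q$, and $\Gamma$ permutes $P$ faithfully. There are two cases.

Suppose that some $u\in U$ has $w$ as a factor. After $w$ is read, the second coordinate is $\psi(w)$, whatever the initial state. Since the second coordinate evolves independently of the first, $P=Q\cdot u\subseteq H\times\{t\}$ for a single $t\in T$. Every word multiplies the first coordinate on the right by an element depending only on the word and on the initial second coordinate. Hence $P=H\times\{t\}$, and $\Gamma$ acts on it by right translations of $H$. So $\Gamma$ embeds in $H$.

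Suppose instead that no word of $U$ has $w$ as a factor. Fix $u\in U$ with $|u|\geq|w|$, and let $u'\in U$. When $uu'$ is read from any state, a reset during $u'$ would give an occurrence of $w$ inside $uu'\in U$. So there is no such reset, and $u'$ acts on $P=Q\cdot u$ by $(h,t)\mapsto(h,t\psi(u'))$. Hence $\Gamma$ is a homomorphic image of the subsemigroup $\psi(U)$ of $T\in\Hbar$.

In both cases $\Gamma\in\pv H$. This proves the lemma, and with it Theorem~\ref{main}.
\end{proof}

\end{document}
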